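# The exact exponential rate of greedy vector balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czerwiński, Dadush, Ergen, Ghosh, Lasota and Orlikowski proved that greedy balancing of a set of unit vectors in $\mathbb R^d$ with the $\delta$-distance property stays within radius $(2/\delta)^{d-1}$. They gave a lower bound of order $\sqrt d/\delta$ and asked to close the gap. We improve the upper bound to $3\min\{\sqrt d,(1-\delta^2)^{-1/2}\}\,\delta^{-(d-1)}$. We prove that the new base $1/\delta$ is optimal for every $\delta$, and that the exponent $d-1$ is optimal for every $d$. For $\{0,1\}^d$ we improve their bound $d^{d^2/2+o(d^2)}$ to $d^{d/2+o(d)}$ and prove a matching lower bound.

## 1. Introduction

Let $T\subset\mathbb R^d$ be finite. A *move* is a step
$$x\to x+at,\qquad t\in T\cup -T,\quad 0\le a\le 1,\quad \langle x,t\rangle\le 0 .$$
Sequences of moves starting at $0$ are exactly the greedy sequences for $[-1,1]T$ studied in [1]. Let $G(T)$ be the supremum of the norms of the points they reach.

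For a set $T$ of unit vectors, let $\delta_T$ be the minimum of $\operatorname{dist}(t,\operatorname{span}U)$ over $U\subseteq T$ and $t\in T\setminus\operatorname{span}U$. For $0<\delta\le1$, put
$$\Gamma(d,\delta)=\sup\{G(T):T\subset S^{d-1}\text{ finite},\ \delta_T\ge\delta\}.$$

### Previous results

The best bounds I know are those of [1]:
$$\frac{\sqrt{\lfloor d/2\rfloor}}{\delta}\le\Gamma(d,\delta)\le\Big(\frac2\delta\Big)^{d-1},\qquad G(\{0,1\}^d)\le d^{d^2/2+o(d^2)}.$$
They leave open whether $\Gamma$ is polynomial in $d$ and $1/\delta$. I know of no later improvement, although I could not search the literature.

There is related older work. Boundedness for unscaled steps follows from the perceptron cycling theorem [2], which Amaldi and Hauser [3] generalized and quantified in terms of the input data. Meshulam [4] proved that iterated projections onto finitely many affine subspaces stay bounded. Our use of the span of a segment of the trajectory is in the tradition of these arguments.

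### New results

Define
$$B(d,\delta)=\big(1+\delta^{-2}+\dots+\delta^{-2(d-1)}\big)^{1/2}.$$
Let $\nu(T)$ be the least $k$-dimensional volume of a parallelepiped spanned by $k$ linearly independent vectors of $T$, minimized over all $k\ge1$.

**Theorem 1 (upper bounds).** If $T\subset S^{d-1}$ is finite and $\delta_T\ge\delta$, then
$$G(T)\le(2+\delta)B(d,\delta)\le 3\min\Big\{\sqrt d,\frac1{\sqrt{1-\delta^2}}\Big\}\,\delta^{-(d-1)} .$$
Moreover, $G(T)\le d/\nu(T)$.

**Theorem 2 (lower bounds).**

**(a)** For all $d$ and $\delta$, we have $\Gamma(d,\delta)\ge(27\delta)^{-(d-1)}$. A set of at most $d+1$ vectors suffices.

**(b)** There are absolute constants $C,D_0$ such that, whenever $D:=d(1-\delta^2)\ge D_0$,
$$\Gamma(d,\delta)\ge\frac{1}{\sqrt{1-\delta^2}}\;\delta^{-(1-CD^{-1/12})d}.$$
A linearly independent set suffices.

Together these determine $\log\Gamma$ asymptotically in every regime.

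**Corollary 3.**

1. For every fixed $\delta\in(0,1]$, $\ \lim_{d\to\infty}\Gamma(d,\delta)^{1/d}=1/\delta$.
2. For every fixed $d$, $\ \Gamma(d,\delta)=\Theta_d(\delta^{-(d-1)})$.
3. Along every sequence of pairs $(d,\delta)$ with $B(d,\delta)\to\infty$, we have $\Gamma(d,\delta)=B(d,\delta)^{1+o(1)}$.

The volume bound in Theorem 1 gives a much larger improvement for integer vectors.

**Theorem 4.** If $T\subset\mathbb Z^d$ consists of vectors of norm at most $R$, where $R\ge1$, then $G(T)\le dR^{d+1}$. Furthermore,
$$d^{(1/2-o(1))d}\le G(\{0,1\}^d)\le d^{(d+3)/2}.$$

In [1], the value of greedy partitioning is bounded by $G(T)$, and the balance function $g(d)$ in the scheduling theorem is $G(\{0,1\}^d)$. Both applications therefore inherit these improvements.

The only external result used in our proofs is a theorem of Alon and Vu, needed for the lower bound in Theorem 4. Throughout, $c=\sqrt{1-\delta^2}$, and $\pi_U$ denotes orthogonal projection onto $\operatorname{span}U$.

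## 2. Proof of Theorem 1

### Reduction to affine projections

For $t\in T\cup-T$, let
$$\Phi_t(x)=x+(1-\langle x,t\rangle)t .$$
This is the projection onto the hyperplane $\langle\cdot,t\rangle=1$. Let $\mathcal O$ be the set of points obtained from $0$ by finitely many such maps, including $0$ itself. Each $\Phi_t$ is affine and maps $\mathcal O$ into itself, so it maps $\operatorname{conv}\mathcal O$ into itself.

In a move we have $0\le a\le1\le1-\langle x,t\rangle$. Hence $x+at$ lies on the segment from $x$ to $\Phi_t(x)$. All greedy iterates therefore lie in $\operatorname{conv}\mathcal O$, and it suffices to bound norms in $\mathcal O$.

### Reading a trajectory backwards

Let $x_0=0$ and $x_j=\Phi_{v_j}(x_{j-1})$ for $1\le j\le n$. By truncating at a point of largest norm, we may assume that $x:=x_n$ satisfies $\|x_j\|\le\|x\|$ for all $j$.

Scan $v_n,v_{n-1},\dots,v_1$, keeping each vector that is not in the span of those already scanned. Call the kept vectors $t_1,\dots,t_k$, in the order found, so $k\le d$. Put $V_0=\{0\}$ and
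$$V_i=\operatorname{span}(t_1,\dots,t_i),\quad \rho_i=\|\pi_{V_i}x\|,\quad s_i=\operatorname{dist}(t_i,V_{i-1}),\quad c_i=\sqrt{1-s_i^2}.$$
Then $\rho_0=0$ and $\rho_1=1$. Since $x_0=0$, we have $x\in V_k$, so $\rho_k=\|x\|$.

Fix $i\ge1$, and let $y$ be the iterate produced by the step at which $t_i$ was kept. Then $\langle y,t_i\rangle=1$. All later steps lie in $V_{i-1}$, so $x$ and $y$ have the same component orthogonal to $V_{i-1}$. Since $\|y\|\le\|x\|$, it follows that
$$\|\pi_{V_{i-1}}y\|\le\rho_{i-1}.$$

Write $t_i=u+s_ie$, where $u\in V_{i-1}$, $\|u\|=c_i$, and $e$ is a unit vector orthogonal to $V_{i-1}$. Then $1=\langle y,u\rangle+s_i\langle x,e\rangle$, so
$$|\langle x,e\rangle|\le\frac{1+c_i\rho_{i-1}}{s_i}.$$
As $\rho_i^2=\rho_{i-1}^2+\langle x,e\rangle^2$, we obtain
$$\rho_i^2\le\frac{\rho_{i-1}^2+2c_i\rho_{i-1}+1}{s_i^2}=1+\Big(\frac{\rho_{i-1}+c_i}{s_i}\Big)^2. \tag{1}$$

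### The volume bound

By (1), $s_i\rho_i\le\rho_{i-1}+1$. Since each $s_i\le 1$, induction gives $s_1\cdots s_i\,\rho_i\le i$. The product $s_1\cdots s_k$ is the volume spanned by $t_1,\dots,t_k$. Thus $\|x\|\le d/\nu(T)$.

### The bound in terms of $\delta$

We have $s_i\ge\delta$ and $c_i\le c$. Put $B_i=B(i,\delta)$ and $S_i=c\sum_{j=1}^{i-1}\delta^{-j}$. We claim that $\rho_i\le B_i+S_i$. This holds for $i=1$. For $i\ge 2$, induction, (1) and the triangle inequality in $\mathbb R^2$ give
$$\rho_i\le\sqrt{1+(B_{i-1}/\delta+S_i)^2}\le\sqrt{1+B_{i-1}^2/\delta^2}+S_i=B_i+S_i .$$
Hence $\|x\|\le B_d+S_d$.

If $\delta=1$, then $S_d=0$. Otherwise, summing the geometric series gives
$$B_d=\frac{\sqrt{1-\delta^{2d}}}{c\,\delta^{d-1}},\qquad S_d=(1+\delta)\frac{1-\delta^{d-1}}{c\,\delta^{d-1}}\le(1+\delta)B_d .$$
So $\|x\|\le(2+\delta)B_d$. Finally, the definition of $B_d$ and the formula above give $B_d\le\min\{\sqrt d,1/c\}\,\delta^{-(d-1)}$. ∎

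## 3. Two rules for reaching points

For a finite set $T$ of unit vectors, let $K(T)$ be the closure of the set of points reachable from $0$ by moves. It is a compact subset of $\operatorname{span}T$, and its largest norm is $G(T)$. Also $K(\{t\})=[-t,t]$, and $K(U)\subseteq K(T)$ for $U\subseteq T$.

**Lemma 5.**

* **Projection rule.** If $x\in K(T)$ and $U\subseteq T$, then $x-\pi_Ux\in K(T)$.
* **Gluing rule.** Suppose that $T=U_1\cup\dots\cup U_r$, that $x\in\operatorname{span}T$, and that $\pi_{U_i}x\in K(U_i)$ for every $i$. Then $x\in K(T)$.

*Proof.* We first recall why cyclic projections converge, a classical fact due to Kaczmarz, von Neumann and Halperin. Let $V=V_1+\dots+V_r$ be a sum of subspaces, and let $Q=(I-\pi_{V_r})\cdots(I-\pi_{V_1})$. Then $Q$ fixes $V^\perp$ pointwise and maps $V$ into itself. If $\|Qv\|=\|v\|$, then every factor fixes $v$, so $v\perp V$. By compactness, $Q$ has norm less than $1$ on $V$. Therefore
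$$Q^n\to I-\pi_V. \tag{2}$$

For $t\in T$, the point $P_tx=x-\langle x,t\rangle t$ is reachable from $x$: move towards $t^\perp$ in steps of length at most $1$. By continuity, $P_t$ maps $K(T)$ into itself. Applying (2) to the lines spanned by the elements of $U$ proves the projection rule.

Next, $K(T)$ is closed under moves. To see this, let reachable points $x_n$ converge to $x$, and consider a move $x\to x+at$. If $\langle x,t\rangle<0$, then $x_n+at$ is reachable for large $n$. If $\langle x,t\rangle=0$, use the reachable points $P_tx_n+at$ instead. In both cases the limit is $x+at$.

Now let $y\in K(T)$. The point $y-\pi_Uy\in K(T)$ is orthogonal to $U$, so every sequence of $U$-moves from $0$ can be replayed from it. Taking limits gives
$$y-\pi_Uy+p\in K(T)\qquad\text{for all }p\in K(U).$$
Under the hypotheses of the gluing rule, each map $y\mapsto y-\pi_{U_i}(y-x)$ therefore maps $K(T)$ into itself. Applying these maps cyclically, starting from $0$, produces the points $x-Q^nx$, where $V_i=\operatorname{span}U_i$. These converge to $x$ by (2). ∎

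Gluing singletons gives a useful special case:
$$x\in\operatorname{span}U\ \text{ and }\ |\langle x,u\rangle|\le1\text{ for all }u\in U\quad\Longrightarrow\quad x\in K(U). \tag{3}$$

## 4. The exponent $d-1$: proof of Theorem 2(a)

If $d=1$ or $\delta>1/9$, a single unit vector suffices. Otherwise put
$$\sigma=3\delta\le\tfrac13,\qquad \tau=\sqrt{1-\sigma^2}.$$
Choose unit vectors $t_1,\dots,t_d\in\mathbb R^d$ with all pairwise inner products equal to $\tau$. They exist and form a basis, because the prescribed Gram matrix is at least $(1-\tau)I$ in the semidefinite order. Define
$$h_k=\frac{t_k-\tau t_1}{\sigma}\quad(k\ge2),\qquad r=\frac{t_1+h_2}{\sqrt2},\qquad T=\{r,t_1,\dots,t_d\}.$$
Each $h_k$ is a unit vector orthogonal to $t_1$, so $r$ is a unit vector. For $k\ge3$ we have $\langle h_k,h_2\rangle=\tau/(1+\tau)$, and hence
$$\langle h_k,r\rangle\ge\frac{\tau}{2\sqrt2},\qquad \langle t_k,r\rangle\ge\frac{\tau}{\sqrt2}. \tag{4}$$

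### The distance property

The bound on the Gram matrix gives
$$\Big\|\sum_i a_it_i\Big\|\ge\sqrt{1-\tau}\,\|a\|_2\ge\frac{\sigma}{\sqrt2}\|a\|_2 .$$
In the coordinates $a$, the set $T$ consists of the standard basis and the vector
$$\frac1{\sqrt2\,\sigma}(\sigma-\tau,1,0,\dots,0).$$
This vector has length at least $1$. Since $0.6\le\tau-\sigma\le1$, it makes an angle of at least $30^\circ$ with each of the first two axes. In these coordinates, every nonzero distance from an element of $T$ to the span of a subset is thus at least $1/2$. Consequently $\delta_T\ge\sigma/(2\sqrt2)\ge\delta$.

### Growth

For $k\ge2$, let
$$T_k=\{r,t_1,\dots,t_k\},\qquad M_k=\max_{x\in K(T_k)}|\langle x,r\rangle| .$$
By (3), $h_2/\sigma\in K(\{t_1,t_2\})$. Thus $M_2\ge1/(\sqrt2\sigma)\ge1/(9\sigma)$.

Let $k\ge3$, and let $x$ attain $M_{k-1}$. Both $x$ and $x-\langle x,r\rangle r$ lie in $K(T_{k-1})$. By (4), their inner products with $t_k$ differ by at least $\tau M_{k-1}/\sqrt2$. So one of them, call it $p$, satisfies
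$$|R|\ge\frac{\tau M_{k-1}}{2\sqrt2},\qquad\text{where }R=\langle p,t_k\rangle .$$

Choose $v\in\operatorname{span}T_k$ orthogonal to $T_{k-1}$ with $\langle v,t_k\rangle=-R$. The point $p+v$ projects to $p$ on $\operatorname{span}T_{k-1}$ and is orthogonal to $t_k$. By gluing, $p+v\in K(T_k)$.

The projection rule with $U=T_{k-1}$ now gives $v\in K(T_k)$. Applying it again with $U=\{t_1,t_k\}$ gives
$$v+\frac R\sigma h_k\in K(T_k).$$
Since $v\perp r$, (4) yields
$$M_k\ge\frac{|R|}{\sigma}\cdot\frac{\tau}{2\sqrt2}\ge\frac{\tau^2}{8\sigma}M_{k-1}\ge\frac{M_{k-1}}{9\sigma}.$$
Therefore $G(T)\ge M_d\ge(9\sigma)^{-(d-1)}=(27\delta)^{-(d-1)}$. ∎

## 5. The base $1/\delta$: proof of Theorem 2(b)

The idea is as follows. Suppose we can reach $Rz$, where $z$ is a unit vector. Adding the vector $cz+\delta e$, with $e$ a new orthogonal direction, lets us reach a point of norm $R/\delta$ by gluing. To repeat this step, we turn that point back into the direction $z$ with almost no loss, by projecting onto a sequence of nearby lines. This turning device is classical, and is used for example in work on divergent products of projections [5].

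Nearby lines would normally destroy the distance property. We restore it by splitting each auxiliary vector into many vectors. The same auxiliary vectors serve in every round, so they occupy only a small fraction of the dimensions.

### Parameters

All constants in $O(\cdot)$ are absolute, and $D=dc^2$ is assumed sufficiently large. Put
$$q=\lfloor D^{1/6}\rfloor\ge2,\qquad \gamma=q^{-1/2},\qquad \kappa=c/\delta,$$
$$b=\lceil\gamma/\kappa^2\rceil,\qquad H=\sqrt{1+b\kappa^2},\qquad m=\lceil6q^{3/2}\sqrt d/c\rceil .$$
Since $\sqrt D\ge q^3$,
$$(2q+2)m=O\big(q^{5/2}d/\sqrt D\big)=O(\gamma d),\qquad b\le1+\kappa^{-2}=d/D\le\gamma d .$$
Let $n=bN$ be the largest multiple of $b$ not exceeding $d-(2q+2)m$. Then
$$n=(1-O(\gamma))d. \tag{5}$$

### The construction

Let $A$ be a Euclidean space with orthonormal basis $z,w,g_1,\dots,g_{2q}$. Put $\theta_j=\pi j/(2q)$. Define a basis of $A$ by $y_0=z$, $y_{2q+1}=w$, and, for $1\le j\le q$,
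$$y_j=H^{-1}\cos\theta_j\,z+\sin\theta_j\,w+\frac{g_j}{q},\qquad y_{q+j}=\cos\theta_j\,w+\sin\theta_j\,z+\frac{g_{q+j}}{q}.$$
Its dual basis consists of $v_j=qg_j$ for $1\le j\le2q$, together with
$$v_0=z-q\sum_{j=1}^{2q}\langle y_j,z\rangle g_j,\qquad v_{2q+1}=w-q\sum_{j=1}^{2q}\langle y_j,w\rangle g_j .$$
For all $j$ we have $\|y_j\|^2\le4/3$ and $\|v_j\|^2\le3q^3$. Let $u_j=v_j/\|v_j\|$.

For each $j\in\{0,\dots,2q+1\}$, take a space $F_j$ of dimension $m-1$. Let $f_{j1},\dots,f_{jm}\in F_j$ be unit vectors forming a regular simplex. They span $F_j$, sum to zero, and have pairwise inner products $-1/(m-1)$. Let $F=\bigoplus_jF_j$, and let $E$ have orthonormal basis $e_1,\dots,e_n$.

We work in the orthogonal sum $A\oplus F\oplus E$, whose dimension is $(2q+2)m+n\le d$. With $\alpha=c/\sqrt2$ and $\beta=\sqrt{1-\alpha^2}$, define the unit vectors
$$u_{ji}=\alpha u_j+\beta f_{ji},\qquad t_k=cz+\delta e_k .$$
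Let $T_0$ be the set of all $u_{ji}$, and let $T=T_0\cup\{t_1,\dots,t_n\}$.

We call $\{u_{j1},\dots,u_{jm}\}$ *group $j$*. Its average is $\alpha u_j$, so it spans $\mathbb Ru_j\oplus F_j$. In particular, $\operatorname{span}T_0=A\oplus F$.

### The distance property

Put
$$u_j^*=\|v_j\|\Big(y_j-\kappa\langle y_j,z\rangle\sum_{k=1}^ne_k\Big).$$
This vector has inner product $1$ with $u_j$. It is orthogonal to every other $u_{j'}$, to every $t_k$, and to $F$. Since $d\kappa^2\ge D\ge1$,
$$\|u_j^*\|^2\le4q^3(1+n\kappa^2)\le8q^3d\kappa^2 .$$

Taking inner products shows that $T$ is a basis with dual basis
$$t_k^*=\frac{e_k}{\delta},\qquad u_{ji}^*=\frac{u_j^*}{m\alpha}+\frac{m-1}{m\beta}f_{ji}.$$
We have $m^2\alpha^2\ge18q^3d$ and $\beta^{-2}=1+c^2/(1+\delta^2)\le1+\kappa^2/2$. Hence
$$\|u_{ji}^*\|^2\le\tfrac49\kappa^2+1+\tfrac12\kappa^2\le1+\kappa^2=\delta^{-2}.$$
The distance from a basis vector to the span of the others is the reciprocal of the norm of its dual vector. Thus $\delta_T=\delta$.

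### One round of growth

Let $T_\ell=T_0\cup\{t_k:k\le\ell b\}$, and put
$$\mu=\Big(\frac{\cos(\pi/(2q))}{1+q^{-2}}\Big)^{2q+2}=e^{-O(1/q)} .$$

**Claim.** If $1\le\ell\le N$, $R>0$ and $Rz\in K(T_{\ell-1})$, then $R'z\in K(T_\ell)$ for some $R'\ge\mu HR$.

*Proof.* Let $J=\{(\ell-1)b+1,\dots,\ell b\}$ and $E_J=\operatorname{span}\{e_k:k\in J\}$. Define a linear map $L:A\to A\oplus E_J$ by
$$Ly=y-\kappa\langle y,z\rangle\sum_{k\in J}e_k .$$
The point $R\,Lz\in\operatorname{span}T_\ell$ projects to $Rz$ on $\operatorname{span}T_{\ell-1}$ and is orthogonal to every $t_k$ with $k\in J$. By gluing, $R\,Lz\in K(T_\ell)$. Its norm is $HR$.

For each $j$, the projection rule provides two operations that keep us in $K(T_\ell)$.

1. *A point of $A\oplus E_J$ may be projected onto the line $\mathbb R\,Ly_j$.* Take $U$ to consist of all groups other than $j$, together with the $t_k$ for $k\in J$. Its span lies in $A\oplus F\oplus E_J$, and its orthogonal complement there is $\mathbb R\,Ly_j\oplus F_j$. The point being projected has no $F_j$-component.
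2. *A point of $A$ may be projected onto the line $\mathbb Ry_j$.* Take $U$ to consist of all groups other than $j$. Its orthogonal complement in $A\oplus F$ is $\mathbb Ry_j\oplus F_j$.

Starting from $R\,Lz$, use the first operation to project successively onto the lines through
$$Ly_1,\ \dots,\ Ly_q,\ Ly_{2q+1}=w .$$
The resulting point lies in $A$. Now use the second operation to project onto the lines through
$$y_{q+1},\ \dots,\ y_{2q},\ y_0=z .$$

To estimate the loss, note that $z'=Lz/H$ is a unit vector orthogonal to $w$ and to all $g_j$, and that
$$Ly_j=\cos\theta_j\,z'+\sin\theta_j\,w+g_j/q\qquad(1\le j\le q).$$
So in each of the $2q+2$ projections, the cosine between the old and new directions is at least $\cos(\pi/(2q))/(1+q^{-2})$. The final point is therefore $R'z$ with $R'\ge\mu HR$. ∎

### Total growth

Since $|\langle z,u_{ji}\rangle|\le\alpha\le c$, (3) gives $z/c\in K(T_0)$. Applying the claim $N$ times yields
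$$G(T)\ge c^{-1}(\mu H)^N. \tag{6}$$

Let $\lambda=\ln(1/\delta)=\frac12\ln(1+\kappa^2)$. If $b=1$, then $\ln H=b\lambda$. If $b\ge2$, then $\kappa^2<\gamma$, so $b\kappa^2\le2\gamma$. In that case the inequality $\ln(1+x)\ge x(1-x/2)$ gives
$$\ln H\ge(1-\gamma)\,b\kappa^2/2\ge(1-\gamma)\,b\lambda .$$

In both cases $b\kappa^2\ge\gamma$, so $\ln H\ge\gamma/4$. Since $\ln(1/\mu)=O(\gamma^2)$, it follows that
$$\ln(\mu H)\ge(1-O(\gamma))\ln H\ge(1-O(\gamma))\,b\lambda .$$
Together with (5) and (6), this gives $G(T)\ge c^{-1}\delta^{-(1-O(\gamma))d}$. Finally, $\gamma=O(D^{-1/12})$. ∎

## 6. Consequences

### Proof of Corollary 3

All the upper bounds follow from Theorem 1. An orthonormal basis shows that $\Gamma(d,\delta)\ge\sqrt d$ for every $\delta$. This proves part 1 for $\delta=1$, and Theorem 2(b) proves it for $\delta<1$. Part 2 follows from Theorem 2(a).

For part 3, every subsequence has a further subsequence of one of the following three types, so it suffices to treat these.

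* **$d$ is constant.** Then $\Gamma=\Theta(B)$ by part 2.
* **$d\to\infty$ and $D$ is bounded.** Then $\delta^{-2d}=(1-D/d)^{-d}=O(1)$. Hence $B=O(\sqrt d)=O(\Gamma)$.
* **$D\to\infty$.** Theorem 2(b) gives $\Gamma\ge(c^{-1}\delta^{-d})^{1-o(1)}\ge B^{1-o(1)}$. ∎

### Proof of Theorem 4

Let $\hat T$ consist of the normalized nonzero vectors of $T$. Dividing a sequence of $T$-moves by $R$ gives a sequence of $\hat T$-moves, so $G(T)\le R\,G(\hat T)$.

The Gram determinant of linearly independent integer vectors is a positive integer. Hence $\nu(\hat T)\ge R^{-d}$, and Theorem 1 gives $G(T)\le dR^{d+1}$. Taking $R=\sqrt d$ proves the upper bound for $\{0,1\}^d$.

For the lower bound we use the theorem of Alon and Vu [6]: *there are invertible $d\times d$ matrices $M$ with entries in $\{0,1\}$ such that some entry of $M^{-1}$ has absolute value $\chi=d^{(1/2+o(1))d}$.*

Suppose this entry lies in row $i$ of $M^{-1}$. Choose signs $\varepsilon_j$ with $\varepsilon_j(M^{-1})_{ij}\ge0$, and let $a_j$ be $\varepsilon_j$ times row $j$ of $M$. Starting from $x=0$, as long as some $j$ satisfies $\langle x,a_j\rangle\le0$, make the move $x\to x+a_j$.

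This process stops, by the standard perceptron argument. Indeed, choose $w$ with $\langle w,a_j\rangle=1$ for all $j$. After $N$ moves we have $\langle w,x\rangle=N$ and $\|x\|^2\le Nd$, so $N\le d\|w\|^2$.

At termination, integrality gives $\langle x,a_j\rangle\ge1$ for every $j$. Therefore
$$\|x\|\ge x_i=\sum_j|(M^{-1})_{ij}|\,\langle x,a_j\rangle\ge\chi .$$
This proves the lower bound. ∎

**Scope.** Theorem 2 uses scaled input vectors, as do the definition of $G$ and the lower bound in [1]. The lower bound in Theorem 4 uses only unscaled vectors. We do not determine the lower-order factor $B^{o(1)}$ in Corollary 3.
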